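\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Frequency Map of Equatorial Kerr Orbits\\ is a Single Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that at most two bound equatorial orbits of a
subextremal Kerr black hole have the same radial and azimuthal
frequencies. The frequency map is singular on exactly one curve,
where it has a fold, as Warburton, Barack and Sago found numerically.
In terms of the ratios of the radial turning points, the equation of
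this curve is the same for every spin. The proof uses inequalities
for Eisenstein series to show that, at fixed periastron advance, the
proper radial period is a convex function of the Kepler period.
\end{abstract}

\section{Introduction}

Bound timelike geodesics of the Kerr metric are the starting point
for the theory of small bodies orbiting a black hole, and their
frequencies have been computed in many forms (\cite{Sc}, \cite{FH}).
Take the masses of the hole and of the particle equal to $1$, and let
$a$, $|a|<1$, be the spin. In Boyer--Lindquist coordinates, an
equatorial geodesic with energy $E$, angular momentum $L$ and proper
time $s$ satisfies (\cite{BPT})
\begin{equation}
\Big(\frac{dr}{ds}\Big)^2=f(u),\qquad
\frac{d\varphi}{ds}=u^2\Big(x+\frac{a\Pi}{D}\Big),\qquad
\frac{dt}{ds}-a\frac{d\varphi}{ds}=\frac{\Pi}{D}. \label{eq:geo}
\end{equation}
Here $u=1/r$, $x=L-aE$, $\Pi=E-axu^2$, $D=1-2u+a^2u^2$, and
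\begin{equation}
\begin{gathered}
f(u)=\Pi^2-D(1+x^2u^2)=2x^2u^3-Cu^2+2u-\eps,\\
C=x^2+2aEx+a^2,\qquad \eps=1-E^2 .
\end{gathered}\label{eq:f}
\end{equation}
We assume $L>0$, so that $a<0$ describes retrograde motion. The bound
orbits, including the stable circular ones, are labelled by
\begin{equation}
\cD_a=\{(E,L):\ E_{ms}<E<1,\ \ L_u(E)<L\le L_s(E)\}, \label{eq:dom}
\end{equation}
see \cite{BPT}, \cite{RS1}, \cite{CLL}. Here $E_{ms}$ is the energy of
the marginally stable circular orbit, and $L_s(E)$, $L_u(E)$ are the
angular momenta of the stable and unstable circular orbits of energy
$E$. On $\cD_a$ the cubic $f$ has roots $0<u_1\le u_2<u_3$. We write
$r_j=1/u_j$. The particle moves in $r_2\le r\le r_1$, and there $D>0$
and $\Pi>0$.

Let $T$, $\Phi$ and $\tau$ be the increments of $t$, $\varphi$ and $s$
during one radial oscillation, defined as limits for circular orbits.
This article is about the frequency map
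\begin{equation}
\Omega:\cD_a\to\R^2,\qquad
\Omega=(\Omega_r,\Omega_\varphi)=\Big(\frac{2\pi}{T},\frac{\Phi}{T}\Big).
\label{eq:Om}
\end{equation}

Barack and Sago \cite{BS} discovered that $\Omega$ is not one-to-one
when $a=0$. Warburton, Barack and Sago \cite{WBS} gave a continuity
argument for the existence of such isofrequency orbits at any spin.
From contour plots they arrived at a global picture: the Jacobian of
$\Omega$ vanishes on a single curve, and each orbit on one side of
this curve has one partner on the other side. They found the radius
$r_b$ of the circular orbit on the curve exactly for $a=0$, and
numerically for other spins.

The same Jacobian is the hypothesis of the phase mixing theorem of
Rioseco and Sarbach \cite{RS1}, who located its zero set numerically.
In \cite{RS2} they established nondegeneracy conditions for general
bound orbits almost everywhere, by using analyticity. The singular
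curve also enters recent self-force calculations \cite{TNP}, and it is
computed numerically in \cite{Sk}. As far as we know, the picture of
\cite{WBS} has not been proved for any spin, including $a=0$. In
particular, isofrequency triples, cusps and further singular curves
had not been excluded.

We prove this picture for all subextremal spins. Let
$\Sigma_a\subset\cD_a$ be the zero set of the Jacobian of $\Omega$.

\begin{theorem}\label{thm:main}
Let $|a|<1$. Then $\Omega$ takes no value more than twice. More
precisely:
\begin{enumerate}
\item $\Sigma_a$ is a connected real analytic arc, and $\Omega$ has a
Whitney fold at each of its points. It contains exactly one circular
orbit, whose radius $r_b$ is the unique root $r>1$ of
\begin{equation}
r^2-2r+a^2=\frac{23+\sqrt{145}}{8}\,\big(\sqrt r-a\big)^2 .
\label{eq:rb}
\end{equation}
\item $\cD_a\setminus\Sigma_a$ has two components $\cD_a^-$ and
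$\cD_a^+$, where $\cD_a^-$ contains the stable circular orbits with
$r<r_b$. The map $\Omega$ is one-to-one on $\cD_a^-\cup\Sigma_a$ and
on $\cD_a^+\cup\Sigma_a$, and $\Omega(\cD_a^-)\subset\Omega(\cD_a^+)$.
\item There is a function of the ratios $r_1:r_2:r_3$, independent of
$a$, which is negative on $\cD_a^-$, zero on $\Sigma_a$ and positive
on $\cD_a^+$.
\end{enumerate}
\end{theorem}

The function in the last statement is given in \eqref{eq:slope}. Its
independence of the spin and the formula \eqref{eq:rb} do not seem to
have been noticed before.

Orbits with equal frequencies lie on the same level set of $\Phi$. We
shall see that each level set is a curve parametrized by $E$, or
equivalently by the Kepler period
$$\kappa=2\pi(1-E^2)^{-\frac32}.$$
Theorem~\ref{thm:main} will be deduced from the following convexity
property.

\begin{theorem}\label{thm:convex}
Let $|a|<1$. Along every level curve of $\Phi$ in $\cD_a$,
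\begin{equation}
\frac{d^2\tau}{d\kappa^2}>0. \label{eq:convex}
\end{equation}
Moreover, $d\tau/d\kappa$ is a function of $r_1:r_2:r_3$ which does
not depend on $a$.
\end{theorem}

The quantities $T$, $\Phi$ and $\tau$ are elliptic integrals of the
third kind, and this makes a direct study of the Jacobian difficult.
The parameter $\kappa$ is chosen so that no integral of the third kind
survives in \eqref{eq:convex}. What remains is a rational inequality
in one real variable and the Eisenstein series of weights $2,4,6$. We
prove it by means of Ramanujan's differential equations. No numerical
computation is used. Inclined orbits involve a second elliptic curve,
and we prove nothing about them.

\section{Preliminaries}

Let $\oint$ denote integration over a small loop around $[u_1,u_2]$,
with the sign fixed by $\oint f^{-1/2}du>0$. By \eqref{eq:geo},
\begin{equation}
\tau=\oint\frac{du}{u^2\sqrt f},\qquad
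\Phi=\oint\frac{xD+a\Pi}{D\sqrt f}\,du,\qquad
T-a\Phi=\oint\frac{\Pi\,du}{u^2D\sqrt f}. \label{eq:periods}
\end{equation}
These formulas include the case $u_1=u_2$, and they are real analytic
in a neighborhood of $\cD_a$. We use $(E,x)$ as coordinates, and
subscripts denote partial derivatives.

Consider the radial action $J=\oint u^{-2}D^{-1}\sqrt f\,du$. Since
$f_E=2\Pi$ and $f_x=-2u^2(xD+a\Pi)$, we have $J_E=T-a\Phi$ and
$J_x=-\Phi$. Also $Ef_E+xf_x=2(f+D)$, so $EJ_E+xJ_x=J+\tau$. Taking
the differential, we obtain a known variational identity (compare
\cite{LT}):
\begin{equation}
d\tau=E\,dT-L\,d\Phi. \label{eq:firstlaw}
\end{equation}

Next we put $f$ in normal form. Let $P(q),Q(q),R(q)$, $0\le q<1$, be
the Eisenstein series \eqref{eq:PQR}, and let
$$p(\xi)=\xi^3-3Q\xi-2R$$
have the roots $\xi_1\le\xi_2<\xi_3$. As recalled in the appendix,
there are unique $\beta>0$, $z\in\R$ and $q\in[0,1)$ such that
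$$u_j=\beta(z+\xi_j),\qquad j=1,2,3.$$
Multiplying the $u_j$ by a common factor changes only $\beta$. Hence
$z$ and $q$ are functions of $r_1:r_2:r_3$. Set
$$A=z^2-Q,\qquad B=z^3-3Qz+2R .$$
With $y=z+\xi=u/\beta$ we have $p=y^3-3zy^2+3Ay-B$. Comparison with
\eqref{eq:f} gives
\begin{equation}
f=\frac{\eps}{B}\,p,\qquad x^2=\frac1{3\beta^2A},\qquad
C=\frac{2z}{\beta A},\qquad \eps=\frac{2\beta B}{3A}. \label{eq:coord}
\end{equation}
The average
$$\langle g\rangle=\frac{\sqrt3}{2\pi}\oint\frac{g(\xi)\,d\xi}{\sqrt p}$$
is taken with respect to a probability measure on $[\xi_1,\xi_2]$, and
by the appendix
\begin{equation}
\langle1\rangle=1,\qquad \langle\xi\rangle=-P,\qquad
\langle\xi^2\rangle=Q. \label{eq:mom}
\end{equation}

\begin{remark}\label{rem:coord}
Since $dQ/dq>0$ on $[0,1)$, we may use $Q$ instead of $q$ as a
variable. A prime will always mean $d/dQ$. The map
$(z,Q,\beta)\mapsto(x^2,C,\eps)$ in \eqref{eq:coord} has an analytic
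inverse, also at $q=0$. Indeed, the condition $\langle1\rangle=1$
determines $\beta$ analytically from $x^2$ and $\oint f^{-1/2}du$, and
then \eqref{eq:coord} determines $A$, $z$ and $Q$.
\end{remark}

Define
$$l=-P',\qquad c=-\tfrac23R'.$$
Both are positive by \eqref{eq:PQR}. The rest of this section consists
of two lemmas about them. For other uses of Ramanujan's equations in
proving inequalities, see \cite{Le}.

\begin{lemma}\label{lem:eis}
For $0\le q<1$ we have
\begin{equation}
c-P=4lQ,\qquad Pc-Q=4lR,\qquad c'=3l+4Ql'. \label{eq:rel}
\end{equation}
Moreover $c'>0$, $l'<0$, and
\begin{equation}
l(3P+5c)\ge1,\qquad 3c^2\le 7Q,\qquad 5lc-1\le3l\sqrt Q .
\label{eq:ineq}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:PQR},
\begin{equation}
l=\tfrac1{10}(1-12q)+O(q^2),\qquad c=\tfrac75(1+48q)+O(q^2).
\label{eq:exp}
\end{equation}
Thus $c'>0$ and $l'<0$ for small $q\ge0$, and by continuity it is
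enough to prove the lemma for $q>0$. Write $\delta=q\,d/dq$ and
$$X_4=Q-P^2,\qquad X_6=PQ-R,\qquad X_8=Q^2-PR .$$
By \eqref{eq:Ram}, $4l=X_4/X_6$ and $c=X_8/X_6$. The identities
$X_8-PX_6=QX_4$ and $PX_8-QX_6=RX_4$ give the first two relations in
\eqref{eq:rel}. The third is the derivative of the first.
Equation \eqref{eq:Ram} also gives
$$\delta X_4=\tfrac16PX_4+\tfrac13X_6,\qquad
\delta X_6=\tfrac5{12}(PX_6+X_8),\qquad
\delta X_8=\tfrac7{12}(QX_6+PX_8).$$
Consequently
\begin{align}
\psi:=12\,\delta c&=7Q+2Pc-5c^2=7Q-3c^2-8lcQ, \label{eq:psi}\\
\eta:=-12\,\delta l&=l(3P+5c)-1. \nonumber
\end{align}
Both functions are positive for small $q>0$.

Suppose that $\psi$ has a first zero in $(0,1)$. At that point $c'=0$,
and $lc<\frac78$ by \eqref{eq:psi}. Hence $\psi'=7-2lc>0$, which is
impossible at a first zero. Suppose next that $\eta$ has a first zero.
There $l'=0$, so $c'=3l$ and $\eta'=l(-3l+5c')=12l^2>0$, which is
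again impossible. This proves $c'>0$, $l'<0$ and the first two
inequalities in \eqref{eq:ineq}.

Finally put $\sigma=\sqrt Q$. The last inequality is clear if
$5c\le3\sigma$. Otherwise $\psi\ge0$ yields
$$l(5c-3\sigma)\le\frac{(7\sigma^2-3c^2)(5c-3\sigma)}{8c\sigma^2}
=1-\frac{3(c-\sigma)^2(5c+7\sigma)}{8c\sigma^2}\le1 .$$
\end{proof}

We shall use the following functions of $(z,Q)$:
\begin{equation}
\begin{aligned}
m&=\langle y\rangle=z-P, &\qquad N&=4lz^2+z-c=4lA+m,\\
G&=\langle y^2\rangle=2zm-A, & H&=3(z+c)A-B .
\end{aligned}\label{eq:def}
\end{equation}
Their domain is $z>-\xi_1$. There $3z$, $3A$ and $B$ are the
elementary symmetric functions of the positive numbers $z+\xi_j$.
Hence they are positive and $zA\ge B$. It follows that $m,G,N,H$ are
positive, and by \eqref{eq:mom}
\begin{equation}
z>\sqrt Q\ge|P|. \label{eq:zP}
\end{equation}
Direct differentiation and \eqref{eq:rel} give
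\begin{equation}
\begin{aligned}
B_z&=3A, &\qquad H_z&=6z(z+c), &\qquad N_z&=8lz+1,\\
B_Q&=-3(z+c), & H_Q&=3c'A, & N_Q&=-(3l-4l'A).
\end{aligned}\label{eq:part}
\end{equation}

\begin{lemma}\label{lem:K}
For $z>-\xi_1$ we have
\begin{align}
(2lz+1)A-(z+c)m&=2lB, \label{eq:id1}\\
NA-(z+c)G&=4lzB. \label{eq:id2}
\end{align}
Furthermore, $K=3lH-(z+c)N$ satisfies $0\le K\le6lzA$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:id1} equals $2lz^3-(2lQ+c-P)z+Pc-Q$, which
is $2lB$ by \eqref{eq:rel}. Since $G=2zm-A$ and $N+z+c=2z(2lz+1)$,
the identity \eqref{eq:id2} is \eqref{eq:id1} multiplied by $2z$.

From \eqref{eq:def} and \eqref{eq:id1},
$$K=5l(z+c)A-3lB-(z+c)m=Ah-lB,\qquad h=3lz+5lc-1 .$$
Fix $q$. For $z\ge-\xi_1$ we have $z\ge P$, so $h\ge0$ by
\eqref{eq:ineq}. At $z=-\xi_1$ we have $B=0$ and $A\ge0$, hence
$K\ge0$. Since $K_z=2zh\ge0$, the lower bound follows. By
\eqref{eq:ineq} and \eqref{eq:zP}, $h\le6lz$, which gives the upper
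bound.
\end{proof}

\section{Analysis of $\Phi(E,L)$}

We begin with the level sets of $\Phi$. Differentiating
\eqref{eq:periods} and using \eqref{eq:f}, we find that the factor $D$
cancels:
$$\partial_E\frac{xD+a\Pi}{D\sqrt f}=-\frac{a+Ex}{f^{3/2}},\qquad
\partial_x\frac{xD+a\Pi}{D\sqrt f}=\frac{2u-\eps}{f^{3/2}} .$$
Since $p_Q=-3(\xi-c)$, the derivative of $\langle1\rangle=1$ is
\begin{equation}
\oint(\xi-c)\,p^{-3/2}d\xi=0. \label{eq:c}
\end{equation}
Therefore, with $I=\oint f^{-3/2}du$,
\begin{equation}
\Phi_E=-(a+Ex)I,\qquad \Phi_x=\rho I,\qquad
\rho=2\beta(z+c)-\eps=\frac{\eps H}{B}>0. \label{eq:dPhi}
\end{equation}

\begin{lemma}\label{lem:level}
We have $\partial\Phi/\partial L<0$ on $\cD_a$, and the range of
$\Phi$ is $(2\pi,\infty)$. For each $\phi>2\pi$ there is exactly one
stable circular orbit with $\Phi=\phi$. Its radius $r_\phi$ decreases
with $\phi$. If $E_\phi$ is its energy, then $(\Phi,E)$ are global
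analytic coordinates on $\cD_a$, with range
$$\{(\phi,E):\ \phi>2\pi,\ E_\phi\le E<1\}.$$
\end{lemma}

\begin{proof}
We have $3p-\xi p_\xi=-6(Q\xi+R)$. Integration by parts and
\eqref{eq:c} give
$$\oint p^{-1/2}d\xi=\oint(3p-\xi p_\xi)\,p^{-3/2}d\xi
=-6(Qc+R)\oint p^{-3/2}d\xi .$$
Here $Qc+R=(Q^3-R^2)/X_6>0$ for $q>0$, and $Qc+R=\frac{12}5$ for
$q=0$. Thus $I<0$, and $\Phi$ decreases in $L$ at fixed $E$ by
\eqref{eq:dPhi}.

As $L\downarrow L_u(E)$, the roots $u_2$ and $u_3$ merge at the
unstable circular orbit, where $d\varphi/ds>0$. Hence
$\Phi\to+\infty$. At $L=L_s(E)$ the value of $\Phi$ is given by
\eqref{eq:epi}. It decreases from $\infty$ to $2\pi$ as $E$ increases
from $E_{ms}$ to $1$. The lemma follows.
\end{proof}

In particular $\Omega_\varphi>0$ when $L>0$. So two orbits which
circle the same hole in opposite directions never have the same
frequencies, and nothing is lost by fixing the sign of $L$.

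By \eqref{eq:dPhi}, the level curves of $\Phi$ are the trajectories of
the vector field
\begin{equation}
\dot E=\frac{\rho}{2E}>0,\qquad \dot x=\frac{a+Ex}{2E}.
\label{eq:field}
\end{equation}
From now on a dot denotes the derivative along \eqref{eq:field}. In
the coordinates $(z,Q)$, the spin enters this field only through
$$\vt=\frac{a}{3xE}.$$

\begin{lemma}\label{lem:flow}
Along the level curves of $\Phi$,
\begin{equation}
\dot z=-\vt N,\qquad \dot Q=A-\vt G, \label{eq:flow}
\end{equation}
and
\begin{equation}
\frac{\dot A}{A}=-1-\vt(8lz+1),\qquad
\frac{\dot B}{B}=-1-\frac HB-12\vt lz,\qquad
\frac{\dot\kappa}{\kappa}=\frac{3H}{2B}. \label{eq:AB}
\end{equation}
Moreover $\dot Q>0$ and $\vt>-\frac19$.
\end{lemma}

\begin{proof}
From \eqref{eq:field} and the identity $(x+aE)(a+Ex)=EC+ax\eps$ we get
$\dot C=C+ax(\rho+\eps)/E$. Together with \eqref{eq:coord} and
\eqref{eq:dPhi}, this gives
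\begin{equation}
\frac{2\dot x}{x}=1+3\vt,\qquad
\frac{\dot C}{C}=1+\vt\Big(1+\frac cz\Big),\qquad
\frac{\dot\eps}{\eps}=-\frac HB . \label{eq:log}
\end{equation}
The formula for $\dot\kappa$ follows. By Remark~\ref{rem:coord},
\eqref{eq:log} determines $\dot z,\dot Q,\dot\beta$ uniquely. Hence it
suffices to check that \eqref{eq:flow} and
$\dot\beta/\beta=\vt(4lz-1)$ imply \eqref{eq:log}.

Assume these three formulas. The expression for $\dot A$ in
\eqref{eq:AB} then follows from $2zN-G=(8lz+1)A$, and the expression
for $\dot B$ follows from \eqref{eq:part} and \eqref{eq:id2}. By
\eqref{eq:coord}, the three left sides in \eqref{eq:log} are
$$-\frac{2\dot\beta}\beta-\frac{\dot A}A,\qquad
\frac{\dot z}z-\frac{\dot\beta}\beta-\frac{\dot A}A,\qquad
\frac{\dot\beta}\beta+\frac{\dot B}B-\frac{\dot A}A .$$
Substitution gives the right sides of \eqref{eq:log}.

Since $x^2u^2=y^2/(3A)$, we have $\Pi=E(1-\vt y^2/A)$. Thus
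$\dot Q=A\langle\Pi\rangle/E>0$. Finally, $\vt\ge0$ if $a\ge0$, while
for $a<0$ the bound $\vt>-\frac19$ follows from \eqref{eq:xE}.
\end{proof}

\section{Analysis of $\tau(E,L)$}

In this section we prove Theorem~\ref{thm:convex}. By
\eqref{eq:periods} and \eqref{eq:coord},
\begin{equation}
\tau=\frac{2\kappa}{3\sqrt3}\,Y,\qquad
Y(z,Q)=\frac{B^{3/2}}{A}\,\langle y^{-2}\rangle . \label{eq:Y}
\end{equation}

\medskip
\textbf{Step 1.} We show that
\begin{equation}
Y_z=\frac{\sqrt B\,G}{2A^2},\qquad Y_Q=-\frac{\sqrt B\,N}{2A^2}.
\label{eq:dY}
\end{equation}
Let $S=\sqrt B\,\langle y^{-1}\rangle$. Up to normalization, this is
the quasimomentum of the one-gap Lam\'e operator. Its variation at
fixed period is computed as in Whitham theory (\cite{FFM}).

The identity $\oint d(\sqrt p/y)=0$ reads
$B\langle y^{-2}\rangle=\frac32A\langle y^{-1}\rangle-\frac12m$. It
implies
\begin{equation}
S_z=\frac{m}{2\sqrt B},\qquad Y=\frac32S-\frac{m\sqrt B}{2A}.
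\label{eq:S}
\end{equation}
By \eqref{eq:part} and \eqref{eq:id1},
$$\partial_zS_Q=\frac{2lB+3(z+c)m}{4B^{3/2}}
=\frac{3(2lz+1)A-4lB}{4B^{3/2}}
=-\partial_z\frac{2lz+1}{2\sqrt B}.$$
For large $z$ there is a convergent expansion
$S=z^{1/2}(1+Pz^{-1}+\cdots)$, analytic in $Q$. So $S_Q\to0$ as
$z\to\infty$, and therefore
$$S_Q=-\frac{2lz+1}{2\sqrt B}.$$
Now differentiate the second formula in \eqref{eq:S}. We obtain
$$Y_z=-\frac{\sqrt B}{2A}+\frac{zm\sqrt B}{A^2}
=\frac{\sqrt B\,G}{2A^2},$$
and, using \eqref{eq:id1} once more,
$$Y_Q=-\frac{3\big[(2lz+1)A-(z+c)m\big]}{4A\sqrt B}
-\frac{l\sqrt B}{2A}-\frac{m\sqrt B}{2A^2}
=-\frac{\sqrt B\,(4lA+m)}{2A^2}.$$
This proves \eqref{eq:dY}.

\medskip
\textbf{Step 2.} When \eqref{eq:dY} is combined with \eqref{eq:flow},
the terms containing $\vt$ cancel:
$$\dot Y=-\frac{\sqrt B\,N}{2A}=-\frac{\dot\kappa}{\kappa}\,W,\qquad
W=\frac{B^{3/2}N}{3AH}>0 .$$
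Hence \eqref{eq:Y} gives
\begin{equation}
\frac{d\tau}{d\kappa}=\frac2{3\sqrt3}\,(Y-W)
=\frac{2B^{3/2}}{3\sqrt3\,A}
\Big(\langle y^{-2}\rangle-\frac N{3H}\Big). \label{eq:slope}
\end{equation}
The right side depends only on $(z,Q)$. This proves the second
assertion of Theorem~\ref{thm:convex}.

Next,
$$\dot Y-\dot W=W\,\Gamma,\qquad
\Gamma=-\frac{3H}{2B}-\frac{3\dot B}{2B}+\frac{\dot A}A
-\frac{\dot N}N+\frac{\dot H}H .$$
By \eqref{eq:AB}, the first three terms of $\Gamma$ add up to
$\frac12+18\vt lz-\vt(8lz+1)$. By \eqref{eq:part} and \eqref{eq:flow},
$$-\frac{\dot N}N=\vt(8lz+1)+\frac{3l-4l'A}{N}\,\dot Q,\qquad
\frac{\dot H}H=-\frac{6\vt z(z+c)N}{H}+\frac{3c'A}{H}\,\dot Q .$$
With $K$ as in Lemma~\ref{lem:K}, we arrive at
\begin{equation}
\Gamma=\frac12+\frac{6\vt zK}{H}+U\dot Q,\qquad
U=\frac{3l-4l'A}{N}+\frac{3c'A}{H}. \label{eq:Gamma}
\end{equation}

\medskip
\textbf{Step 3.} Since $W>0$ and $\dot\kappa>0$, the inequality
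\eqref{eq:convex} will follow from $\Gamma\ge\frac12$. We know that
$U>0$ by Lemma~\ref{lem:eis}, that $K\ge0$ by Lemma~\ref{lem:K}, and
that $\dot Q>0$ by Lemma~\ref{lem:flow}. This settles the case
$a\ge0$.

Let $a<0$. Then $-\frac19<\vt<0$, so $\dot Q\ge A$. By
Lemma~\ref{lem:K}, $6|\vt|zK\le4lz^2A$. Thus it is enough to prove
\begin{equation}
HU\ge4lz^2 . \label{eq:HU}
\end{equation}
The inequality $K\ge0$ says that $H/N\ge(z+c)/(3l)$. By
\eqref{eq:zP} and \eqref{eq:rel}, $z+c\ge c-P=4lQ$. Since $l'<0<c'$,
we get
\begin{align*}
HU&\ge z+c+A\Big(3c'-\frac{16}3Ql'\Big)
\ge z+c+\frac43A\,(c'-4Ql')\\
&=z+c+4lA=4lz^2+z+P .
\end{align*}
Now \eqref{eq:HU} follows from \eqref{eq:zP}, and
Theorem~\ref{thm:convex} is proved. \hfill$\Box$

\section{Location of the singular curve}

We turn to Theorem~\ref{thm:main}. Use the coordinates $(\Phi,E)$ of
Lemma~\ref{lem:level} on $\cD_a$, and the coordinates $(\Phi,T)$ in
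the frequency plane. Then $\Omega$ becomes
$$(\phi,E)\mapsto(\phi,T_\phi(E)),$$
where $T_\phi$ denotes the restriction of $T$ to the curve
$\Phi=\phi$. Thus $\Sigma_a$ is the zero set of $dT_\phi/dE$. By
\eqref{eq:firstlaw},
\begin{equation}
\frac{dT_\phi}{dE}=\frac{6\pi}{(1-E^2)^{5/2}}\,\frac{d\tau}{d\kappa}.
\label{eq:TE}
\end{equation}
By Theorem~\ref{thm:convex}, $T_\phi$ has at most one critical point,
and $d^2T_\phi/dE^2>0$ at that point. In particular, every point of
$\Sigma_a$ is a Whitney fold. To decide when the critical point
exists, we examine the two ends of the level curve.

First let $E\to1$. We have $r^3f=\eps(r_1-r)(r-r_2)(r-r_3)$ and
$r_1+r_2+r_3=2/\eps$. Therefore
$$\tau\ge\frac2{\sqrt\eps}\int_{r_2}^{r_1}
\frac{r\,dr}{\sqrt{(r_1-r)(r-r_2)}}
=\frac{\pi(r_1+r_2)}{\sqrt\eps}\ge\frac23\,\kappa .$$
So $\tau\to\infty$, and $T_\phi\to\infty$ by \eqref{eq:firstlaw}. The
other end is a circular orbit.

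\begin{lemma}\label{lem:circ}
Equation \eqref{eq:rb} has a unique root $r_b>1$, and $r_b>r_{ms}$. At
the stable circular orbit of radius $r$, the derivative
$d\tau/d\kappa$ has the sign of $r-r_b$.
\end{lemma}

\begin{proof}
Circular orbits have $q=0$. Thus $P=Q=R=1$, $l=\frac1{10}$,
$c=\frac75$ and $\langle y^{-2}\rangle=(z-1)^{-2}$, where $z>1$. Also
$$N=\tfrac15(z-1)(2z+7),\qquad H=\tfrac15(z-1)(10z^2+31z+31).$$
It follows that
$$\langle y^{-2}\rangle-\frac N{3H}
=-\frac{(z+2)(2z^2-31z-43)}{3(z-1)^2(10z^2+31z+31)}.$$
By \eqref{eq:slope}, $d\tau/d\kappa$ has the sign of $z_b-z$, where
$z_b=(31+3\sqrt{145})/4$.

By \eqref{eq:coord}, $r^2/x^2=3(z+1)/(z-1)$. Comparing this with
\eqref{eq:circ}, we find
$$g(r):=\frac{r^2-2r+a^2}{(\sqrt r-a)^2}=4+\frac6{z-1}.$$
At $z=z_b$ the right side is $(23+\sqrt{145})/8$. It remains to note
that $g(r_{ms})=4$, that $g(r)\to\infty$ as $r\to\infty$, and that $g$
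is strictly increasing for $r>1$. Indeed, with $w=\sqrt r$, the
derivative of $g$ has the sign of $w^4-2aw^3+2aw-a^2$. This expression
is concave in $a$, and at $a=\pm1$ it equals $(w^2-1)(w\mp1)^2>0$.
\end{proof}

Let $\phi_b$ be the value of $\Phi$ on the circular orbit of radius
$r_b$. If $\phi\le\phi_b$, then $r_\phi\ge r_b$, and $T_\phi$ is
strictly increasing. It has no critical point, except for $E_\phi$
itself when $\phi=\phi_b$.

If $\phi>\phi_b$, then $T_\phi$ decreases near $E_\phi$ and tends to
$\infty$ as $E\to1$. Hence there are unique energies
$$E_\phi<E^*_\phi<E^d_\phi<1$$
such that $T_\phi$ decreases strictly on $[E_\phi,E^*_\phi]$,
increases strictly on $[E^*_\phi,1)$, and satisfies
$T_\phi(E^d_\phi)=T_\phi(E_\phi)$.

Put $E^*_{\phi_b}=E_{\phi_b}$. By the implicit function theorem,
$E^*_\phi$ is analytic on $[\phi_b,\infty)$. Its graph is $\Sigma_a$.
The complement of this graph has two components. One is
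$$\cD_a^-=\{\phi>\phi_b,\ E_\phi\le E<E^*_\phi\},$$
on which \eqref{eq:slope} is negative. The other is $\cD_a^+$, on
which \eqref{eq:slope} is positive. All statements of
Theorem~\ref{thm:main} follow. \hfill$\Box$

\medskip
The proof also identifies the paired orbits. An orbit has a partner if
and only if $\phi>\phi_b$, $E\le E^d_\phi$ and $E\ne E^*_\phi$. The
graph of $E^d_\phi$ is the curve of circular-orbit duals of
\cite{WBS}. Kolmogorov's nondegeneracy condition, which is the
determinant condition of \cite{RS1}, holds exactly on
$\cD_a\setminus\Sigma_a$.

The two members of a pair can be told apart by their averaged redshift
$\tau/T$. They can also be told apart by their frequencies
$\Upsilon_r,\Upsilon_\theta,\Upsilon_\varphi$ with respect to Mino
time $\int u^2ds$, where $\Upsilon_\theta$ refers to small
oscillations about the equatorial plane.

\begin{cor}
Let $|a|<1$. Of two orbits in $\cD_a$ with the same value of $\Omega$,
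the one with larger energy has larger $\tau/T$. Hence
$(\Omega_r,\Omega_\varphi,\tau/T)$ determines $(E,L)$. So does
$(\Upsilon_r,\Upsilon_\theta,\Upsilon_\varphi)$.
\end{cor}

\begin{proof}
Let $E_1<E_2$ be the two energies and $T_0$ the common period. By
\eqref{eq:firstlaw},
$$\tau(E_2)-\tau(E_1)=\int_{E_1}^{E_2}E\,dT_\phi
=\int_{E_1}^{E_2}\big(T_0-T_\phi(E)\big)\,dE>0 .$$
For the last claim, $\Upsilon_\varphi/\Upsilon_r=\Phi/2\pi$ and
$\Upsilon_\theta^2=L^2+a^2\eps=C$ (\cite{FH}). We have $c<2z$ by
\eqref{eq:ineq} and \eqref{eq:zP}, and $\vt>-\frac19$. So
\eqref{eq:log} shows that $C$ is strictly increasing on each level
curve of $\Phi$.
\end{proof}

The last claim is the equatorial case of a conjecture of van de Meent
\cite{vdM} that there are no isofrequency pairs in Mino time.

For $a=0$, equation \eqref{eq:rb} gives $r_b=(39+\sqrt{145})/8$, the
value obtained in \cite{WBS}. For $a=-0.9$, $0.5$, $0.9$ and $0.99$ it
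gives $r_b\approx9.266$, $4.504$, $2.475$ and $1.561$, in agreement
with the numerical values in Table~I of that paper.

\section{Appendix}

We collect the classical facts used above. The Eisenstein series are
\begin{equation}
P=1-24\sum_{n\ge1}\sigma_1(n)q^n,\quad
Q=1+240\sum_{n\ge1}\sigma_3(n)q^n,\quad
R=1-504\sum_{n\ge1}\sigma_5(n)q^n, \label{eq:PQR}
\end{equation}
where $\sigma_k(n)=\sum_{d|n}d^k$. They satisfy (\cite{Ra}, \cite{Za})
\begin{equation}
q\frac{dP}{dq}=\frac{P^2-Q}{12},\qquad
q\frac{dQ}{dq}=\frac{PQ-R}{3},\qquad
q\frac{dR}{dq}=\frac{PR-Q^2}{2}, \label{eq:Ram}
\end{equation}
and $Q^3-R^2=1728\,q\prod_{n\ge1}(1-q^n)^{24}$.

Let $\wp$ and $\zeta$ be the Weierstrass functions with half periods
$\omega_1=\pi/2$ and $\omega_3=i\pi v/2$, $v>0$, and let
$q=e^{-2\pi v}$ (\cite{WW}). Then
$$g_2=\tfrac43Q,\qquad g_3=\tfrac8{27}R,\qquad
\zeta(\omega_1)/\omega_1=\tfrac13P .$$
For real $\alpha$, the function $\xi=3\wp(\alpha+\omega_3)$ oscillates
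between $\xi_1$ and $\xi_2$ with period $\pi$, and
$(d\xi/d\alpha)^2=\frac43p(\xi)$. Thus $\langle g\rangle$ is the mean
of $g(\xi(\alpha))$ over a period. This gives $\langle1\rangle=1$ and
$\langle\xi\rangle=-P$, while $\langle p_\xi\rangle=0$ gives
$\langle\xi^2\rangle=Q$. At $q=0$ we have $p=(\xi+1)^2(\xi-2)$ and
$\langle g\rangle=g(-1)$. The ratio $(\xi_2-\xi_1)/(\xi_3-\xi_1)$ is
the square of the elliptic modulus, which increases from $0$ to $1$ as
$q$ does. Hence every real triple $u_1\le u_2<u_3$ is an increasing
affine image of $(\xi_1,\xi_2,\xi_3)$ for exactly one $q\in[0,1)$.

The circular orbit of radius $r$ has (\cite{BPT})
\begin{equation}
x=\frac{r(\sqrt r-a)}{\sqrt{r^2-3r+2a\sqrt r}},\qquad
\Omega_\varphi=\frac1{r^{3/2}+a}>0 . \label{eq:circ}
\end{equation}
It is stable for $r>r_{ms}$, where $r_{ms}>1$ is the root of
$r^2-6r+8a\sqrt r-3a^2$ outside the horizon. On this range its energy
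increases from $E_{ms}$ to $1$, and the formula for the epicyclic
frequency (\cite{OKF}) reads
\begin{equation}
\Big(\frac{2\pi}{\Phi}\Big)^2
=1-\frac6r+\frac{8a}{r^{3/2}}-\frac{3a^2}{r^2}. \label{eq:epi}
\end{equation}
The right side has derivative $6(\sqrt r-a)^2/r^3$, so it increases
from $0$ to $1$.

Differentiating $f=0$ at a double root gives
$dx/dE=\Omega_\varphi^{-1}-a=r^{3/2}>0$ along both families of
circular orbits. By \eqref{eq:dom}, $E$ and $x$ are therefore larger
on $\cD_a$ than at $r_{ms}$. There $f$ has a triple root, so
$x=r_{ms}/\sqrt3$ and $E^2=1-2/(3r_{ms})$. If $a\le0$, then
$r_{ms}\ge6$, and we conclude that
\begin{equation}
xE>\sqrt{32/3}>3\qquad\text{on }\cD_a,\quad a\le0. \label{eq:xE}
\end{equation}

\end{document}
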